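\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\qsp}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\td}{\tilde{d}}
\newcommand{\baX}{\bar{X}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of uniform mixing for preconditioned multiproposal\\ Markov Chain Monte Carlo algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
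Carigi, Glatt-Holtz, Mondaini and Senn proved that, for a bounded Lipschitz potential, the multiproposal and multiple-try preconditioned Crank--Nicolson algorithms (mpCN and MTpCN) mix exponentially fast, uniformly in the dimension and in the number of proposals. We give a short proof of their theorem, including its $L^2$ spectral gap, limit theorems and concentration bound.

By exchangeability, each algorithm amounts to a single Gaussian proposal carrying a log-Lipschitz weight. Such a kernel contracts the distance $1-e^{-\theta\|x-y\|}$ in one step from every pair of states, and its drift inequality follows from convexity. One argument therefore covers both algorithms and both infinite-proposal limits, without small sets, multi-step coupling estimates or an appeal to the weak Harris theorem.
\end{abstract}

\medskip
\noindent\textbf{Keywords}: multiproposal MCMC, multiple-try Metropolis, preconditioned Crank--Nicolson, Wasserstein contraction, spectral gap.\\
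\textbf{MSC 2020 Classifications}: 65C40, 60J05, 60J22

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The preconditioned Crank--Nicolson (pCN) algorithm samples from a measure that has a density with respect to a Gaussian, and it remains well defined in infinite dimensions \cite{CRSW13}. Two recent variants draw $p$ proposals at each step, so that the density can be evaluated in parallel. These are the multiproposal method mpCN \cite{GHKM24} and the multiple-try method MTpCN \cite{GHKM26}. Carigi, Glatt-Holtz, Mondaini and Senn \cite{CGMS26} showed that both converge at an exponential rate which deteriorates neither with the dimension nor with $p$.

The purpose of this paper is to give a simpler proof of that result. We use no lemma from \cite{CGMS26}. Apart from textbook facts, the only results we quote are the standard limit theorems and Hoeffding inequality for stationary Markov chains. They enter after the spectral gap has been proved.

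\subsection{Background and Motivation}

In infinite dimensions, the laws of a chain started from two different points may be mutually singular, so convergence is measured in a Wasserstein sense. The usual tool is the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{HMS11}, applied to pCN by Hairer, Stuart and Vollmer \cite{HSV14}. It requires a Lyapunov function, a contraction estimate for nearby states, and a smallness estimate for some iterate of the kernel.

This is the route of \cite{CGMS26}, the only earlier proof of the theorem that we know of. The three conditions are verified there separately for mpCN, for MTpCN and for their two limits as $p\to\infty$. For finite $p$ the coupling matches two whole clouds of proposals, and for $p=\infty$ a different coupling is built from Radon--Nikodym derivatives.

For bounded potentials, an $L^2$ gap for single-proposal chains can also be obtained by comparing Dirichlet forms \cite{Vol15,KR26}. That comparison does not by itself give Wasserstein convergence from every initial state, which is part of the theorem considered here.

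\subsection{Overview of the main results}\label{sec:overview}

Let $\qsp$ be a separable Hilbert space and let $\mu_0=\cN(0,\cC)$, with $\cC$ positive and trace class. Write $\nu(f)=\int f\,d\nu$. Given a potential $\Phi:\qsp\to\mathbb R$, the target measure is
\[
 \mu(dx)=\frac{w(x)}{\mu_0(w)}\,\mu_0(dx),\qquad w=e^{-\Phi}.
\]
Fix $\rho\in[0,1)$ and put $F(x,\xi)=\rho x+\sqrt{1-\rho^2}\,\xi$. Throughout, $\xi_j$ and $\xi_k'$ denote independent samples from $\mu_0$. From the state $x$, the two algorithms proceed as follows.

\medskip\noindent\textbf{mpCN.} Set $\baX=F(x,\xi_0)$ and $X_j=F(\baX,\xi_j)$ for $1\le j\le p$. Choose the next state among $x,X_1,\dots,X_p$, with probabilities proportional to the values of $w$.

\medskip\noindent\textbf{MTpCN.} Set $X_j=F(x,\xi_j)$ for $1\le j\le p$, and choose $Y$ among these points with probabilities proportional to the values of $w$. Set $Z_k=F(Y,\xi'_k)$ for $1\le k<p$. Move to $Y$ with probability
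\[
 1\wedge\frac{\sum_{j=1}^p w(X_j)}{w(x)+\sum_{k=1}^{p-1}w(Z_k)},
\]
and otherwise stay at $x$.

\medskip
Let $P_p$ be the kernel of either algorithm and $(X^{(n)})_{n\ge0}$ its chain, and set
\[
 \cE_{N,p}(f)=\frac1N\sum_{n=1}^N f(X^{(n)})-\mu(f).
\]
We write $\|\cdot\|_2$ for the norm of $L^2_\mu$. The semidistance $\td$, the function $V$ and the Wasserstein semidistance $W_{\td}$ are those of \cite{CGMS26}, and are recalled in Section~\ref{sec:wass}. The following is \cite[Theorem~1.1]{CGMS26}, with item~1 stated for all $n\ge0$.

\begin{Theorem}\label{thm:main}
Suppose that $\Phi$ is bounded and Lipschitz. There are $\lambda\in(0,1)$ and $C<\infty$ such that the following hold for both algorithms and every $p\ge1$.
\begin{enumerate}
\item \emph{Wasserstein convergence.} For all $x_0\in\qsp$ and $n\ge0$,
\[
 W_{\td}\big(P_p^n(x_0,\cdot),\mu\big)\le C\sqrt{1+V(x_0)}\;\lambda^n .
\]
\item \emph{$L^2_\mu$ spectral gap.} For all $f\in L^2_\mu$ and $n\ge0$,
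\[
 \|P_p^nf-\mu(f)\|_2\le\lambda^n\|f-\mu(f)\|_2 .
\]
\item \emph{SLLN and CLT.} Suppose that $f\in L^2_\mu$ and $X^{(0)}\sim\mu$, or that $f$ is Lipschitz for $\td$ and $X^{(0)}=x_0$ is arbitrary. Then $\cE_{N,p}(f)\to0$ almost surely, and $\sqrt N\,\cE_{N,p}(f)$ converges in law to a centered Gaussian.
\item \emph{Hoeffding's inequality.} If $f$ is measurable with values in $[a,b]$ and $X^{(0)}\sim\mu$, then for all $t>0$,
\[
 \bbP\big(|\cE_{N,p}(f)|>t\big)\le2\exp\Big(-\frac{1-\lambda}{1+\lambda}\,\frac{2t^2N}{(b-a)^2}\Big).
\]
\end{enumerate}
\end{Theorem}

We also recover the contraction theorems for arbitrary initial laws and for $p=\infty$, namely \cite[Theorems~3.1--3.3]{CGMS26}. For mpCN with an unbounded potential, the same argument removes the dependence on $p$ from \cite[Theorem~A.2]{CGMS26}.

\subsection{Elements of the proofs}

The proof rests on two observations.

First, the cloud need not be coupled point by point. The proposals are exchangeable, so the kernel is that of the single proposal $X_1=\tau x+\eta$, with $\tau<1$ and $\eta$ Gaussian, multiplied by a random weight $A_x$. If $\Phi$ is $L$-Lipschitz, then $x\mapsto\log A_x$ is $2L$-Lipschitz, whatever the value of $p$.

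Second, a log-Lipschitz weight calls for an exponential distance. For two states at distance $r$, insisting on a common move costs a factor $e^{-2Lr}$ in probability. The common move multiplies $e^{-\theta r}$ by $e^{\theta(1-\tau)r}$. For large $\theta$ the gain exceeds the cost at \emph{every} $r>0$. The resulting inequality \eqref{eq:key} replaces both the local contraction and the smallness estimates of \cite{CGMS26}.

The simplification comes from combining these observations; the individual devices have clear precedents. Singling out one proposal by symmetry is standard for multiple-try methods \cite{LLW00,GMZ23}. For mpCN it appears in \cite[Lemma~2.1]{CGMS26}, where it serves to motivate the limit $p\to\infty$. Shared noise with maximally coupled acceptance is the coupling of \cite{HSV14,CGMS26}, and we complete a partial coupling as in \cite{Hai02,KS11}. Adapting a concave function of the distance to a coupling is the method of \cite{EM19,HMW21}.

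The square-root combination of a distance with a Lyapunov function is due to \cite{HMS11}. General drift-and-contraction theorems of this kind are given in \cite{DM15,QH19,DG25}, and we prove the case we need in a few lines. Our deduction of the $L^2_\mu$ gap is a variant of the one in \cite{HSV14}. Transferring limit theorems along a coupling is also standard; see e.g.\ \cite{Kul18}.

\subsection{Organisation of the manuscript}

Section~\ref{sec:prelim} puts the kernels in a common form. Section~\ref{sec:results} states the contraction results, and Section~\ref{sec:proofs} proves them together with Theorem~\ref{thm:main}. Section~\ref{sec:outlook} contains concluding remarks. Appendix~\ref{app:unbounded} treats mpCN with an unbounded potential.

\section{Preliminaries}\label{sec:prelim}

Let $Q(x,\cdot)$ be the law of $F(x,\xi_0)$. The Gaussian measure $\mu_0(dx)Q(x,dy)$ is symmetric in $(x,y)$. We shall write each kernel in the form
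\begin{equation}\label{eq:form}
 Pf(x)=\E\big[A_x\,f(\tau x+\eta)\big]+\big(1-m(x)\big)f(x),\qquad m(x)=\E A_x .
\end{equation}
In every case
\begin{equation}\label{eq:weight}
 \tau x+\eta=X_1,\qquad \eta\sim\cN\big(0,(1-\tau^2)\cC\big),\qquad A_x=\frac{w(X_1)}{G_x},
\end{equation}
and only $\tau$ and the denominator $G_x$ vary. The weight $A_x$ may exceed $1$. Its mean $m(x)$ is the probability of accepting a proposal, so $m(x)\le1$.

\subsection{Multiproposal pCN}

The pairs consisting of $X_j$ and its selection probability have the same law for all $1\le j\le p$. The $p$ proposals therefore contribute $p$ times as much as $X_1$ does. This gives \eqref{eq:form}--\eqref{eq:weight} with
\begin{equation}\label{eq:Gmp}
 \tau=\rho^2,\qquad G_x=\frac1p\Big(w(x)+\sum_{j=1}^pw(X_j)\Big).
\end{equation}

The limiting kernel $\infty$-pCN is considered in \cite{CGMS26} with two parameters $\rho_1,\rho_2\in[0,1)$. Let $F_i,Q_i$ be the corresponding versions of $F,Q$. The kernel is
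\[
 P_\infty(x,dy)=\int\frac{w(y)\,Q_1(z,dy)}{Q_1w(z)}\,Q_2(x,dz).
\]
With $\baX=F_2(x,\xi_0)$ and $X_1=F_1(\baX,\xi_1)$, it has the form \eqref{eq:form}--\eqref{eq:weight} with $m\equiv1$ and
\begin{equation}\label{eq:Gmpinf}
 \tau=\rho_1\rho_2,\qquad G_x=Q_1w(\baX).
\end{equation}

\subsection{Multiple Try pCN}

Again all indices contribute equally, so we may consider the first one and set $Z_k=F(X_1,\xi_k')$. Multiplying its selection and acceptance probabilities, and using $s^{-1}(1\wedge s/s')=1/\max\{s,s'\}$, we obtain \eqref{eq:form}--\eqref{eq:weight} with
\begin{equation}\label{eq:Gmt}
 \tau=\rho,\qquad G_x=\frac1p\max\Big\{\sum_{j=1}^pw(X_j),\ w(x)+\sum_{k=1}^{p-1}w(Z_k)\Big\}.
\end{equation}

The limiting kernel $\infty$-MTpCN proposes $y$ from $w(y)Q(x,dy)/Qw(x)$ and accepts it with probability $1\wedge(Qw(x)/Qw(y))$. The same identity gives
\begin{equation}\label{eq:Gmtinf}
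 \tau=\rho,\qquad G_x=\max\{Qw(x),\,Qw(X_1)\}.
\end{equation}

\subsection{Wasserstein contraction}\label{sec:wass}

Fix any $\eps>0$, and let $V$ be one of the functions
\[
 \|x\|^k\quad(k\ge1),\qquad e^{v\|x\|}\quad(v>0),\qquad e^{v\|x\|^2}\quad(v>0\text{ small}).
\]
Each is nonnegative, continuous and convex, and has bounded sublevel sets. By Fernique's theorem, $\int e^{v\|x\|^2}\mu_0(dx)<\infty$ for some $v>0$. Hence all the Gaussian integrals below are finite, provided that in the third case $v$ is small in terms of $\tau$ and $\cC$. Define
\[
 \td(x,y)=\sqrt{\Big(1\wedge\frac{\|x-y\|}{\eps}\Big)\big(1+V(x)+V(y)\big)},\qquad
 W_{\td}(\nu_1,\nu_2)=\inf_\pi\int\td\,d\pi,
\]
where $\pi$ ranges over the couplings of $\nu_1$ and $\nu_2$.

A \emph{coupling kernel} for $P$ is a Markov kernel $\bP$ on $\qsp^2$ such that $\bP((x,y),\cdot)$ has marginals $P(x,\cdot)$ and $P(y,\cdot)$. Each coordinate of a $\bP$-chain is then a $P$-chain. Our goal is a coupling kernel with
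\begin{equation}\label{eq:goal}
 \bP^n\td\le C_0\lambda^n\,\td\qquad\text{for all }n\ge0,
\end{equation}
where $\lambda\in(0,1)$. Integrating \eqref{eq:goal} against an arbitrary coupling of $\nu_1$ and $\nu_2$ gives
\begin{equation}\label{eq:contraction}
 W_{\td}(\nu_1P^n,\nu_2P^n)\le C_0\lambda^n\,W_{\td}(\nu_1,\nu_2).
\end{equation}
Once $C_0\lambda^{n/2}\le1$, the factor $C_0\lambda^n$ is at most $(\sqrt\lambda)^n$. This is the form in which contraction is stated in \cite{CGMS26}.

\section{Main Results}\label{sec:results}

\begin{Theorem}\label{thm:finite}
If $\Phi$ is bounded and Lipschitz, then the mpCN and MTpCN kernels satisfy \eqref{eq:goal} and \eqref{eq:contraction}, with constants $C_0$ and $\lambda$ that do not depend on $p$.
\end{Theorem}

\begin{Theorem}\label{thm:infinite}
The estimates \eqref{eq:goal} and \eqref{eq:contraction} hold for $\infty$-MTpCN if $\Phi$ is bounded and Lipschitz, and for $\infty$-pCN if $\Phi$ is Lipschitz.
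\end{Theorem}

Both theorems follow from one criterion.

\begin{Proposition}\label{prop:criterion}
Let $P$ have the form \eqref{eq:form}, where $\tau\in[0,1)$, $\eta$ is a random element of $\qsp$, and $A_x\ge0$ is jointly measurable in $x$ and the randomness. Suppose that there are $c,\ell,K>0$ such that, for all $x,y\in\qsp$,
\begin{align}
 &c\le m(x)\le1,\tag{A1}\label{A1}\\
 &A_x\le e^{\ell\|x-y\|}A_y,\tag{A2}\label{A2}\\
 &\E\big[A_x\,V\big(\eta/(1-\tau)\big)\big]\le cK.\tag{A3}\label{A3}
\end{align}
Let $R\ge0$ bound the diameter of $\{V\le4K\}$, and put
\[
 \gamma=c(1-\tau),\qquad\theta=\frac{2\ell}{1-\tau},\qquad\lambda=1-\frac{\gamma}{12}\,e^{-\theta R}.
\]
Then $P$ has a coupling kernel satisfying \eqref{eq:goal}, with $C_0$ depending only on $\theta$, $K$, $R$ and $\eps$.
\end{Proposition}

For items 3 and 4 of Theorem~\ref{thm:main} we use the following general results.

\begin{Theorem}\label{thm:quoted}
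Let $(X^{(n)})$ be a stationary Markov chain on a Polish space, with kernel $P$ and marginal law $\mu$.
\begin{enumerate}
\item[(a)] \emph{(Birkhoff; Gordin--Lif\v sic \cite{GL78}.)} Suppose that every $h\in L^2_\mu$ with $Ph=h$ is constant. If $f=g-Pg$ with $g\in L^2_\mu$, then $N^{-1}\sum_{n=1}^Nf(X^{(n)})\to0$ almost surely, and $N^{-1/2}\sum_{n=1}^Nf(X^{(n)})$ converges in law to $\cN(0,\|g\|_2^2-\|Pg\|_2^2)$.
\item[(b)] \emph{(Fan--Jiang--Sun \cite[Theorem~2.1]{FJS21}.)} Suppose that $P$ has norm at most $\lambda<1$ on the centered functions in $L^2_\mu$. If $f$ takes values in $[a,b]$ and $t>0$, then
\[
 \bbP\Big(\Big|\frac1N\sum_{n=1}^Nf(X^{(n)})-\mu(f)\Big|>t\Big)\le2\exp\Big(-\frac{1-\lambda}{1+\lambda}\,\frac{2t^2N}{(b-a)^2}\Big).
\]
\end{enumerate}
\end{Theorem}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The contraction criterion}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
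Fix $x,y$, and write $r=\|x-y\|$ and $\bar m=m(x)\vee m(y)$.

\smallskip\noindent\textbf{Step 1: the coupling.}
The measure
\[
 \Gamma=\E\big[(A_x\wedge A_y)\,\delta_{(\tau x+\eta,\,\tau y+\eta)}\big]+(1-\bar m)\,\delta_{(x,y)}
\]
describes the two chains moving together or staying together. By \eqref{eq:form}, its marginals are dominated by $P(x,\cdot)$ and $P(y,\cdot)$. The two remainders $\nu,\nu'$ have the same mass $s$. Set $\bP((x,y),\cdot)=\Gamma+s^{-1}\nu\otimes\nu'$, omitting the last term if $s=0$. This formula is measurable in $(x,y)$ and defines a coupling kernel.

\smallskip\noindent\textbf{Step 2: the distance.}
Let $d(x,y)=1-e^{-\theta\|x-y\|}$. By \eqref{A2}, $\E[A_x\wedge A_y]\ge e^{-\ell r}\bar m$. Keeping only the contribution of $\Gamma$, and using $\theta\tau=\theta-2\ell$ and $\bar m\ge c$, we find
\[
 1-\bP d(x,y)\ \ge\ \bar m\,e^{-\ell r}e^{-\theta\tau r}+(1-\bar m)\,e^{-\theta r}
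 \ =\ e^{-\theta r}\big(1+\bar m(e^{\ell r}-1)\big)\ \ge\ e^{-\theta r}(1+c\ell r).
\]
Since $c\ell r=\frac\gamma2\theta r\ge\frac\gamma2d(x,y)$, this yields
\begin{equation}\label{eq:key}
 \bP d(x,y)\le\Big(1-\frac\gamma2\,e^{-\theta r}\Big)\,d(x,y).
\end{equation}

\smallskip\noindent\textbf{Step 3: the drift.}
By convexity, $V(\tau x+\eta)\le\tau V(x)+(1-\tau)V(\eta/(1-\tau))$. Hence \eqref{A3} and \eqref{A1} give
\begin{equation}\label{eq:drift}
 PV(x)\le\big(1-(1-\tau)m(x)\big)V(x)+\gamma K\le(1-\gamma)V(x)+\gamma K .
\end{equation}

\smallskip\noindent\textbf{Step 4: the product.}
Put $M=8Ke^{\theta R}$, $S=S(x,y)=V(x)+V(y)$ and $D=\sqrt{d\,(M+S)}$. By \eqref{eq:drift}, $\bP(M+S)\le M+S+\gamma(2K-S)$. The Cauchy--Schwarz inequality, \eqref{eq:key} and the arithmetic--geometric mean inequality give
\[
 \bP D\le\sqrt{\bP d\cdot\bP(M+S)}\le\Big(1-\frac\gamma4\,e^{-\theta r}+\frac\gamma2\cdot\frac{2K-S}{M+S}\Big)D .
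\]
The last fraction decreases in $S$. If $S\le4K$, then $r\le R$, and the bracket is at most
\[
 1-\frac\gamma4e^{-\theta R}+\frac{\gamma K}{M}=1-\frac\gamma8e^{-\theta R}\le\lambda .
\]
If $S>4K$, the bracket is at most
\[
 1-\frac{\gamma K}{M+4K}=1-\frac{\gamma}{8e^{\theta R}+4}\le\lambda .
\]
Thus $\bP D\le\lambda D$, and so $\bP^nD\le\lambda^nD$ for all $n$. Finally, $\frac12(1\wedge t)\le1-e^{-t}\le1\wedge t$ for $t\ge0$. Therefore $D$ and $\td$ are comparable, with constants depending only on $\theta$, $M$ and $\eps$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Finite number of proposals}

From now on, $L>0$ is a Lipschitz constant for $\Phi$. When $\Phi$ is bounded we put $\kappa=\sup w/\inf w$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In \eqref{eq:Gmp} and \eqref{eq:Gmt} we have $\inf w\le G_x\le2\sup w$, so
\[
 \frac1{2\kappa}\le A_x\le\kappa .
\]
Hence \eqref{A1} and \eqref{A3} hold with $c=1/(2\kappa)$ and $K=2\kappa^2\,\E V(\eta/(1-\tau))$.

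For fixed noise, every point at which $w$ is evaluated is a $1$-Lipschitz function of $x$. Replacing $x$ by $y$ therefore changes each of these values of $w$ by a factor between $e^{-L\|x-y\|}$ and $e^{L\|x-y\|}$. Sums and maxima preserve this property, so it holds for both $w(X_1)$ and $G_x$. This gives \eqref{A2} with $\ell=2L$.

None of $\tau,c,\ell,K$ depends on $p$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

Reversibility is known \cite{GHKM24,GHKM26}, and it can be read off from the same formulas.

\begin{Lemma}\label{lem:rev}
The mpCN and MTpCN kernels are $\mu$-reversible.
\end{Lemma}

\begin{proof}
Replace $x$ by $X_0\sim\mu_0$, independent of the noise. For bounded measurable $f,g$,
\[
 \mu(g\,P_pf)=\frac1{\mu_0(w)}\,\E\Big[\frac{w(X_0)w(X_1)}{G_{X_0}}\,g(X_0)f(X_1)\Big]+\mu\big((1-m)fg\big).
\]
It suffices to exchange $X_0$ and $X_1$ without changing $G_{X_0}$ or the joint law of the points. Both cases use the symmetry of $\mu_0(dx)Q(x,dy)$.

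For mpCN, the points $X_0,\dots,X_p$ are independent with law $Q(\baX,\cdot)$ given $\baX$, and $G_{X_0}$ is symmetric in them.

For MTpCN, the pair $(X_0,X_1)$ is exchangeable. Given this pair, the remaining points are independent, with $X_{k+1}\sim Q(X_0,\cdot)$ and $Z_k\sim Q(X_1,\cdot)$ for $1\le k<p$. Exchanging $X_0$ with $X_1$, and each $X_{k+1}$ with $Z_k$, thus preserves the law. It also interchanges the two entries of the maximum in \eqref{eq:Gmt}.
\end{proof}

\subsection{Spectral gap and statistical consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $P=P_p$, and take $\bP$, $C_0$ and $\lambda$ from Theorem~\ref{thm:finite}, using the larger constants of the two algorithms.

\smallskip\noindent\textbf{Item 1.}
Let $(X^{(n)},Y^{(n)})$ be the $\bP$-chain with $X^{(0)}=x_0$ and $Y^{(0)}\sim\mu$. By Lemma~\ref{lem:rev}, $Y^{(n)}\sim\mu$ for all $n$. By \eqref{eq:goal} and Jensen's inequality,
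\begin{equation}\label{eq:coupled}
 \E\,\td(X^{(n)},Y^{(n)})\le C_0\lambda^n\sqrt{1+V(x_0)+\mu(V)} .
\end{equation}
Since $\mu(V)\le\kappa\,\mu_0(V)<\infty$, item 1 follows.

\smallskip\noindent\textbf{Item 2.}
Let $f$ be bounded and Lipschitz with $\mu(f)=0$. Then $f$ is Lipschitz for $\td$, so \eqref{eq:coupled} bounds $|P^nf(x_0)|$ by a constant times $\lambda^n\sqrt{1+V(x_0)}$. Hence $u_n=\|P^nf\|_2$ is $O(\lambda^n)$. Since $P$ is self-adjoint on $L^2_\mu$,
\[
 u_n^2=\mu\big(P^{n-1}f\cdot P^{n+1}f\big)\le u_{n-1}u_{n+1}\qquad(n\ge1).
\]
If $u_1>0$, the ratios $u_{n+1}/u_n$ are therefore positive and nondecreasing, so $u_n\ge u_0(u_1/u_0)^n$. Letting $n\to\infty$ gives $u_1\le\lambda u_0$, which is also true if $u_1=0$.

Bounded Lipschitz functions are dense in $L^2_\mu$. Thus $\|Pf\|_2\le\lambda\|f\|_2$ for every centered $f\in L^2_\mu$, and item 2 follows by iteration.

\smallskip\noindent\textbf{Item 3.}
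Let $f\in L^2_\mu$, and assume without loss of generality that $\mu(f)=0$. By item 2, the $P$-invariant functions in $L^2_\mu$ are constant, and $g=\sum_{n\ge0}P^nf$ converges in $L^2_\mu$ and solves $f=g-Pg$. Theorem~\ref{thm:quoted}(a) settles the stationary case.

Now let $f$ be Lipschitz for $\td$. Then $f^2$ is bounded by a multiple of $1+V$, so $f\in L^2_\mu$ and both limit theorems hold along $(Y^{(n)})$. By \eqref{eq:coupled},
\[
 \E\sum_{n\ge1}\big|f(X^{(n)})-f(Y^{(n)})\big|<\infty .
\]
The partial sums of $f$ along the two chains therefore stay at an almost surely bounded distance. Both limit theorems pass to $(X^{(n)})$.

\smallskip\noindent\textbf{Item 4.}
This follows from item 2 and Theorem~\ref{thm:quoted}(b).
\end{proof}

\begin{Remark}
The covariance enters the constants only through Gaussian moments of $V$, so the estimates are independent of the dimension. For example, if $V(x)=\|x\|$, one may take $K=2\kappa^2\sqrt{2\operatorname{tr}\cC/(1-\tau)}$ and $R=8K$.
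\end{Remark}

\subsection{Infinite number of proposals}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The denominators \eqref{eq:Gmpinf} and \eqref{eq:Gmtinf} are built from averages $Qw(z)=\int w(F(z,u))\,\mu_0(du)$, or their analogues for $Q_1$. Integrals preserve multiplicative bounds just as sums do, so \eqref{A2} again holds with $\ell=2L$. If $\Phi$ is bounded, then $\inf w\le G_x\le\sup w$, and \eqref{A1} and \eqref{A3} hold as in the proof of Theorem~\ref{thm:finite}.

For $\infty$-pCN with $\Phi$ only Lipschitz, \eqref{A1} holds with $c=1$. Comparing both $w(X_1)$ and $G_x$ with $w(\rho_1\baX)$ gives
\[
 A_x\le\frac{e^{L\|\xi_1\|}}{\E e^{-L\|\xi_1\|}} .
\]
So \eqref{A3} follows from the Cauchy--Schwarz inequality and Fernique's theorem. In both cases Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Summary and Outlook}\label{sec:outlook}

The mixing results of \cite{CGMS26} depend on only three properties of one random weight: its mean is bounded below, it is log-Lipschitz in the current state, and it satisfies a moment bound. Any other selection rule with these properties is covered by Proposition~\ref{prop:criterion}.

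The rate obtained here is explicit but very conservative. It does not detect any gain from increasing $p$, so the question of how to tune $\rho$ with $p$, raised in \cite{CGMS26}, remains outside the reach of this argument.

\appendix

\section{Wasserstein contraction for unbounded potentials}\label{app:unbounded}

This appendix is not needed for the results above. In \cite[Theorem~A.2]{CGMS26}, mpCN is shown to contract for Lipschitz potentials under a lower bound on the selection probabilities, with constants that degenerate as $p\to\infty$. Taking the proposal in that hypothesis to be $\rho^2x$ bounds $w(\rho^2x)/w(x)$ from below outside a ball. Since $\Phi$ is Lipschitz, the hypothesis therefore implies
\begin{equation}\label{eq:B}
 B:=\sup_{x\in\qsp}\big(\Phi(\rho^2x)-\Phi(x)\big)<\infty .
\end{equation}

\begin{Theorem}
If $\Phi$ is Lipschitz and satisfies \eqref{eq:B}, then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:finite} hold for mpCN, uniformly in $p$.
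\end{Theorem}

\begin{proof}
The proof of \eqref{A2} did not use boundedness. For \eqref{A1}, discard all proposals but the first:
\[
 m(x)=\E\,\frac{\sum_jw(X_j)}{w(x)+\sum_jw(X_j)}\ge\E\,\frac1{1+w(x)/w(X_1)}\ge\E\,\frac1{1+e^{B+L\|\eta\|}}=:c>0 .
\]
For \eqref{A3}, compare each $w(X_j)$ with $w(\rho\baX)$ and use the convexity of $t\mapsto1/t$:
\[
 A_x\le\frac{e^{L\|\xi_1\|}}{\frac1p\sum_je^{-L\|\xi_j\|}}\le\frac1p\sum_{j=1}^pe^{L(\|\xi_1\|+\|\xi_j\|)} .
\]
Hence $\E A_x^2\le\E e^{4L\|\xi_1\|}$, and the Cauchy--Schwarz inequality gives \eqref{A3} with $K$ independent of $p$. So Proposition~\ref{prop:criterion} applies.

Section~\ref{sec:consequences} uses only \eqref{eq:goal}, Lemma~\ref{lem:rev} and the finiteness of $\mu(V)$. The lemma does not require boundedness, and $\mu(V)<\infty$ follows from $w(x)\le w(0)e^{L\|x\|}$ and Fernique's theorem.
\end{proof}

\end{document}
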